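\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,epigraph}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Rt}{\mathcal R}
\newcommand{\Mt}{\mathcal M}
\newcommand{\e}{\varepsilon}

\title[The threshold for monogenic functions]{The quasi-analytic threshold for Borel monogenic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30D60; Secondary 30G30, 30E10, 31A15}

\begin{document}
\begin{abstract}
Borel's monogenic functions live on a plane domain from which a sequence of discs has been removed. They obey the identity theorem if the discs are small enough, and we determine exactly how small. For arbitrary centres, the necessary and sufficient condition is the divergence of an explicit integral. It holds for the radii $e^{-n/\log n}$ and fails for $e^{-n/(\log n)^{1+\e}}$. Under this condition, a monogenic function is determined by its values on any set of positive length, and a sum of polar parts of arbitrary order which vanishes on such a set has only zero terms. Under a mild additional bound, the function is also determined by its Taylor series at any point outside a fixed set of dimension zero. When the condition fails, there are centres for which a non-zero monogenic function has compact support.
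\end{abstract}
\maketitle
\setlength{\epigraphwidth}{0.8\textwidth}
\epigraph{\em \dots non susceptibles de repr\'esenter z\'ero sans \^etre identiquement nulles\dots}{\'E. Borel, {\em Le\c cons sur la th\'eorie des fonctions}, 1898.}

\section*{Introduction}

A series of rational functions may converge on both sides of a wall of poles, and nothing forces the two sums to be related. Wolff even found a series $\sum c_n/(z-a_n)$, with $\sum|c_n|<\infty$ and poles in the unit disc, whose sum is zero outside the disc although its terms are not \cite{Wolff}. Borel had asked in 1898 which expressions are safe from this accident \cite{Borel1898}, and his theory of monogenic functions was designed to provide them \cite{Borel1917}. The question has been raised again by Garay and van Straten \cite{GvS}, who point out that the poles met in perturbation theory usually have infinite order. Their paper is our starting point.

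Let us recall the setting. Given an open set $\Omega\subset\C$, distinct centres $a_n$ and radii $r_n$, one forms the increasing sequence of sets
$$C_p=\Omega\setminus\bigcup_n D(a_n,2^{-p}r_n),\qquad p\ge0 .$$
The centres may be dense. A function on $\bigcup_pC_p$ is {\em monogenic} if, on each $C_p$, it is of class $C^1$ in the sense of Whitney and its differential is complex linear. Borel proved that these functions are quasi-analytic when $n=o(\log\log\log(1/r_n))$. The best condition known to us is that of Winkler \cite{Winkler}:
$$\sum_n\frac1{\log(1/r_n)}<\infty .$$
This is the range of potential theory. The union of the discs is then thin at most points, and one is close to Fuglede's finely holomorphic functions \cite{Fuglede}. The range does not include the geometric radii $r_n=q^n$.

More is known in two special situations. If the poles lie on a circle or on a few rays, one can use function theory in the complement, as is done in \cite{MS,CMS} and in \cite{GvS}. If all the poles are simple, the problem was studied by Carleman, Denjoy, Beurling, Gonchar and Leont'eva (see \cite{RS}), and settled by Sibilev \cite{Sibilev}. For a decreasing sequence $\e_n$, he showed that Wolff's phenomenon is excluded for all bounded sequences of poles and all $c_n=O(\e_n)$ if and only if $\sum n^{-2}\log(1/\e_n)=\infty$.

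In this paper we solve the problem as Borel set it, with no restriction on the position of the discs or on the nature of the singularities. By length we mean one-dimensional Hausdorff measure.

\begin{theorem}\label{T:main}
Let $0<r_n<1/e$ with $\sum r_n^{1/4}<\infty$, and put
$$\Sigma(t)=1+\sum_{n:\ \log\log(1/r_n)\le t}\frac1{\log(1/r_n)} .$$
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\displaystyle\int_1^\infty\frac{t\,dt}{\Sigma(t)}=\infty$.
\item[(ii)] For all centres and all connected $\Omega$, a monogenic function which vanishes on a set of positive length vanishes outside a set of zero length.
\item[(iii)] For all centres, the following holds. Let $f_n$ be holomorphic in $\C\setminus\{a_n\}$ and zero at infinity, with $|f_n|\le1$ outside $D(a_n,r_n)$. If $\sum f_n$ vanishes on a set of positive length, then every $f_n$ is zero.
\end{enumerate}
If $r_n=O(e^{-n^\delta})$ for some $\delta>0$, they are also equivalent to:
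\begin{enumerate}
\item[(iv)] For all centres, there is a set $E$ of Hausdorff dimension zero such that, for $\Omega$ connected and $z_0\in\Omega\setminus E$, every monogenic function has a Taylor expansion at $z_0$ which determines it almost everywhere.
\end{enumerate}
\end{theorem}

Condition (i) thus plays for monogenic functions the part that the Denjoy--Carleman condition plays on the real line. It is not Sibilev's condition. The two agree for the usual regular sequences, but there are radii which give uniqueness for simple poles and not for poles of higher order (\S\ref{SS:order}).

The proof rests on the function $w=\log\log(1/|F|)$. At the places where $w\le t$, the discs with $\log\log(1/r_n)$ well above $t$ cannot be felt. Each of the others costs an energy of order $1/\log(1/r_n)$. So $\min(w,t)$ behaves like a function of Dirichlet integral $O(\Sigma(t))$, and (i) says that this is too little for $w$ to become infinite on a set of positive capacity.

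The tools are classical. We use the logarithmic estimate for positive superharmonic functions, familiar from Moser's work \cite{Moser}, the length--area principle, and Borel's continuation along rays. The integral (i) has the same form as the volume test for parabolicity of Karp, Varopoulos and Grigor'yan \cite{Grigoryan}, for a similar reason. The counterexample is a product of the type used by McKissick and K\"orner \cite{McKissick,Koerner}, in which we let the multiplicities grow.

\subsection*{Content of the paper}
The first section locates some familiar perforations with respect to the threshold.\\
The second introduces a class of functions which contains both monogenic functions and sums of polar parts. We allow there a prescribed bound on each term.\\
The third section contains the energy estimate.\\
In the fourth, we deduce the uniqueness theorem and the uniqueness of polar decompositions.\\
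The fifth section gives a criterion for quasi-analyticity at a given point.\\
In the sixth, we construct a function with compact support when the integral converges, and we complete the proof of Theorem~\ref{T:main}.

An appendix applies the method to rational terms of given degrees.

\section{Around the threshold}

\subsection{Geometric radii}
For $r_n=q^n$ we have $\Sigma(t)\asymp t$, so (i) holds with room to spare. More generally, if
$$r_n=\exp\left(-\frac n{(\log n)^a}\right),\qquad a>-1,$$
for large $n$, then $\Sigma(t)\asymp t^{1+a}$. Uniqueness holds for all centres exactly when $a\le1$. Winkler's condition would require $a<-1$.

\subsection{The order of the poles}\label{SS:order}
Take $\log(1/r_n)=2^{k^2}$ for $2^{k^2}\le n<2^{(k+1)^2}$. Each block contributes at least $1/2$ to $\sum n^{-2}\log(1/r_n)$. So Sibilev's theorem applies to simple poles with residues $O(r_n)$. On the other hand, the $k$-th block adds at least $4^k$ to $\Sigma$, at $t=k^2\log2$, and (i) fails. The construction of Section~\ref{S:example} explains the difference. A disc which may carry a pole of high order can be kept in reserve, and used at a place where the function is already very small.

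\subsection{Exceptional points}
In \cite[\S1.6]{GvS} there is a non-zero series with simple poles at the points $\pm n^{-\alpha}$, $\alpha>1$, and exponentially small residues, which is flat at the origin. So the set $E$ in (iv) cannot be dispensed with, even for geometric radii.

\subsection{Large discs}
In small divisor problems with one frequency, the disc at $p/q$ has a radius of order $e^{-cq}$. After enumeration this gives $\log(1/r_n)\asymp\sqrt n$ and $\Sigma(t)\asymp e^t$, so (i) fails. Our uniqueness theorem does not apply there. The converse shows that no argument based on the size of the discs could, and that the position of the poles has to be used.

\section{Perforations and charts}

\subsection{Residual sets}
From now on we fix radii $0<r_n<1/e$ with $\sum r_n^{1/4}<\infty$, and {\em amplitudes} $0<A_n\le1$. Theorem~\ref{T:main} corresponds to $A_n=1$. We put
$$\ell_n=\log\frac1{r_n},\qquad t_n=\log\log\frac1{A_nr_n},\qquad \Sigma(t)=1+\sum_{t_n\le t}\frac1{\ell_n}.$$
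The sum is finite, as $t_n\to\infty$. Our condition is
$$\mathrm{(B)}\qquad\int_1^\infty\frac{t\,dt}{\Sigma(t)}=\infty .$$
The letter $T$ will always run over $2,4,8,\dots$. As $\Sigma$ is non-decreasing, (B) is equivalent to $\sum_TT^2/\Sigma(2T)=\infty$.

Let distinct centres $a_n$ be given, and let $\Delta_n(\beta)$ be the closed disc $|z-a_n|\le r_n^\beta$. The {\em residual set} $\Rt$ consists of the points which are not centres and belong to only finitely many discs $\Delta_n(1/2)$. We define $\Rt^*\subset\Rt$ in the same way with the discs $\Delta_n(1/4)$. The complement of $\Rt^*$ has zero length. It has dimension zero if $\sum r_n^\gamma<\infty$ for all $\gamma>0$.

We shall use the following standard facts \cite{Mattila,Ransford}. A Borel set is {\em polar} if it carries no compactly supported probability measure of finite logarithmic energy. Countable unions of such sets are polar, and polar sets have dimension zero. A Borel set of positive dimension carries a non-zero measure $\mu$ with compact support such that $\mu(D(a,\rho))\le\rho^s$ for some $s>0$ and all $a,\rho$ (Frostman's lemma).

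\subsection{Local sums}
A sequence $(f_n)$ is {\em admissible} if $f_n$ is holomorphic for $|z-a_n|>r_n$, is zero at infinity, and has supremum $O(A_n)$ on this domain. The Schwarz lemma at infinity then gives
\begin{equation}\label{E:schwarz}
|f_n(z)|\le\frac{CA_nr_n}{|z-a_n|}.
\end{equation}
If moreover each $f_n$ is holomorphic in $\C\setminus\{a_n\}$, we call $\sum f_n$ a {\em series of polar parts}. By \eqref{E:schwarz}, such a series converges on $\Rt$.

\begin{definition}
A {\em chart} is an open disc $U$ together with an integer $N$, such that $\sum_{n>N}r_n^{1/4}<1/4$ and $a_1,\dots,a_N\notin U$. We associate to it the sets
$$X=U\setminus\bigcup_{n>N}\Delta_n(1/2)\subset\Rt,\qquad Y=U\setminus\bigcup_{n>N}\Delta_n(1/4)\subset\Rt^* .$$
A {\em local sum} is a function on $X$ of the form $h+\sum_{n>N}f_n$, where $h$ is holomorphic near $\overline U$ and $(f_n)$ is admissible.
\end{definition}
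We have $Y\subset X$. A local sum converges uniformly on $X$, so it is continuous there. Nothing is required of $f_n$ inside its disc, and the discs may overlap.

\begin{definition}
For $\Omega$ open, $\Mt(\Omega)$ is the space of functions $F:\Omega\cap\Rt\to\C$ with the following property. For every $z\in\Omega\cap\Rt^*$ and every large $N$, there is a chart $(U,N)$ with $z\in U\subset\Omega$ on which $F$ is a local sum.
\end{definition}

\begin{proposition}\label{P:examples}
The space $\Mt(\Omega)$ contains the holomorphic functions and the sums of series of polar parts. If $A_n=1$, it contains the monogenic functions.
\end{proposition}
\begin{proof}
Let $z\in\Omega\cap\Rt^*$. The first $N$ terms of a series of polar parts are holomorphic near $z$, and we include them in $h$.

Let $F$ be monogenic. Choose $p$ such that $z$ lies in none of the closures of the discs $D_n=D(a_n,2^{-p}r_n)$, and a closed disc $K\subset\Omega$ centred at $z$. By Whitney's theorem \cite{Whitney}, the restriction of $F$ to $C_p\cap K$ extends to a $C^1$ function $\tilde F$ with $\bar\partial\tilde F=0$ on $C_p\cap K$. Let $\varphi$ be smooth, supported in $K$ and equal to $1$ near $z$. The Cauchy--Pompeiu formula gives $\varphi\tilde F=h+\sum f_n$. Here $h$ is the Cauchy transform of $\tilde F\bar\partial\varphi$, and $f_n$ is that of $\varphi\bar\partial\tilde F$ restricted to $D_n\setminus\bigcup_{m<n}D_m$. We have $|f_n|\le Cr_n$, so the sequence is admissible. For any $N$, the functions $h,f_1,\dots,f_N$ are holomorphic near $z$, and $X\subset C_p$ if $U$ is a small disc around $z$.
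\end{proof}

\subsection{Free rays}
Fix a chart and a point $z\in Y$. A ray issued from $z$ is {\em free} if it meets no disc $\Delta_n(1/2)$ with $n>N$. We consider only its part in $U$, which is a segment contained in $X$.

\begin{lemma}\label{L:rays}
The free rays issued from $z$ cover more than half of the area of $U$.
\end{lemma}
\begin{proof}
The disc $\Delta_n(1/2)$ is seen from $z$ under an angle at most $2\arcsin r_n^{1/4}\le\pi r_n^{1/4}$. So the other directions have measure less than $\pi/4$. If $R$ is the radius of $U$, they cover in $U$ an area less than $\frac12(2R)^2\frac\pi4=\frac12\pi R^2$.
\end{proof}

\section{The energy of a local sum}\label{S:energy}

\subsection{Truncation}
We fix a local sum $F$ on a chart $(U,N)$; all indices $n$ are larger than $N$. After multiplication by a constant, we may assume that $|h|\le1/100$ on an open disc $U'\supset\overline U$, and that $C=1/100$ in \eqref{E:schwarz}. For $t\ge2$ we put
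$$F_t=h+\sum_{t_n\le t}f_n,\qquad \e_t=\exp(-e^t/4).$$
By \eqref{E:schwarz}, we have $|F_t|\le1/80$ on the set
$$U_t=\{z\in U':\ |z-a_n|\ge r_n^{3/4}\text{ whenever }t_n\le t\},$$
which contains $X$. Since $A_nr_n^{1/2}\le(A_nr_n)^{1/4}r_n^{1/4}$, we also have
\begin{equation}\label{E:tail}
\sum_{t_n>t}\ \sup_{z\notin\Delta_n(1/2)}|f_n(z)|\le\e_t .
\end{equation}
In particular $|F-F_t|\le\e_t$ on $X$.

The function
$$w=\log\log(1/|F|):X\to(1,+\infty]$$
is continuous, and it is infinite exactly at the zeros of $F$. We approximate it by
$$W_t=\log V_t,\qquad V_t=-\tfrac12\log\left(|F_t|^2+\e_t^2\right).$$
Near $U_t$, the function $V_t$ is smooth, superharmonic and larger than $1$. On $X$, the ratio of $(|F_t|^2+\e_t^2)^{1/2}$ to $\max(|F|,\e_t)$ lies between $1/2$ and $3$. So $V_t$ differs from $\min(e^w,e^t/4)$ by at most $\log3$. Both quantities exceed $1$, and taking logarithms we get
\begin{equation}\label{E:compare}
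|W_t-\min(w,t)|\le3\quad\text{on }X .
\end{equation}

\subsection{The energy lemma}
Integrals with no indicated measure are taken with respect to area.

\begin{lemma}\label{L:energy}
For every Lipschitz function $\eta$ with compact support in $U'$,
$$\int_X\eta^2|\nabla W_t|^2\le8\int|\nabla\eta|^2+64\pi\sum_{t_n\le t}\frac1{\ell_n}\sup_{\Delta_n(1/2)}\eta^2 .$$
\end{lemma}
\begin{proof}
As $V_t$ is superharmonic, $|\nabla W_t|^2\le-\Delta W_t$. For a Lipschitz function $\chi$ with compact support in $U_t$, integration by parts gives
$$\int\chi^2|\nabla W_t|^2\le2\int\chi\,\nabla\chi\cdot\nabla W_t .$$
By the Cauchy--Schwarz inequality, the left-hand side is at most $4\int|\nabla\chi|^2$.

Let $\chi_n$ be equal to $0$ on $\Delta_n(3/4)$, to $1$ outside $\Delta_n(1/2)$, and affine in $\log|z-a_n|$ in between. Then $\int|\nabla\chi_n|^2=8\pi/\ell_n$. We take $\chi=\eta\min_{t_n\le t}\chi_n$, an empty minimum being $1$. This function is equal to $\eta$ on $X$, and almost everywhere
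$$|\nabla\chi|^2\le2|\nabla\eta|^2+2\eta^2\sum_{t_n\le t}|\nabla\chi_n|^2 .\qedhere$$
\end{proof}

With a fixed function $\eta$ equal to $1$ on $U$, we obtain
\begin{equation}\label{E:energy}
\int_X|\nabla W_t|^2\le C\,\Sigma(t).
\end{equation}

\subsection{The crossing lemma}
We say that a Borel function $g\ge0$ on $U$ {\em controls} $F$ if, on every compact segment $I\subset X$ with $\int_Ig\,ds<\infty$, the function $F$ vanishes either everywhere or nowhere.

If $E(T)>0$ and $\sum T^2/E(T)=\infty$, there are numbers $\gamma_T>0$ with
\begin{equation}\label{E:dini}
\sum_T\gamma_TT=\infty,\qquad\sum_T\gamma_T^2E(T)<\infty .
\end{equation}
Indeed, by the Abel--Dini theorem one can take $\gamma_T=T/(E(T)S_T)$, where $S_T$ are the partial sums of the divergent series.

\begin{lemma}\label{L:crossing}
Let $\xi\ge1$ be a Borel function on $U$. Assume that $\sum T^2/E(T)=\infty$ and that
$$\int_{X\cap\{w<2T\}}\xi^2|\nabla W_{2T}|^2\le CE(T)\quad\text{for all }T .$$
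Then $F$ is controlled by a function $g$ with $\int\xi^2g^2<\infty$.
\end{lemma}
\begin{proof}
The sets $X_T=X\cap\{T<w<2T\}$ are disjoint. Put $g=\gamma_T|\nabla W_{2T}|$ on $X_T$, and $g=0$ elsewhere. By \eqref{E:dini}, $\int\xi^2g^2$ is finite.

Let $I\subset X$ be a segment on which $w$ takes both finite and infinite values. For every large $T$, it contains an open interval which lies in $X_T$ and at whose ends $w$ is equal to $T$ and to $2T$. By \eqref{E:compare}, the values of $W_{2T}$ at these ends differ by at least $T-6$. So the interval contributes at least $\gamma_T(T-6)$ to $\int_Ig\,ds$, and this integral is infinite.
\end{proof}

Taking $\xi=1$ and using \eqref{E:energy}, we see that {\em under condition {\rm(B)}, every local sum is controlled by a function in $L^2(U)$.}

\section{Uniqueness}

\subsection{Uniqueness in a chart}
\begin{proposition}\label{P:local}
Let $F$ be a local sum controlled by $g\in L^2(U)$.
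\begin{enumerate}
\item[(a)] If the zeros of $F$ cover more than half of the area of $U$, then $F=0$ on $Y$.
\item[(b)] If the set of zeros of $F$ in $Y$ is not polar, the hypothesis of {\rm(a)} holds.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $z\in Y$. By Lemma~\ref{L:rays}, there is a set of directions of positive measure for which the ray from $z$ is free and contains a zero other than $z$. As $g$ is integrable, we may choose such a ray on which $|\zeta-z|\,g(\zeta)$ is integrable. Then $F$ vanishes on the open ray, and $F(z)=0$ by continuity.

(b) Consider the Borel set
$$P=\left\{z\in U:\ \int_U\frac{g(\zeta)}{|\zeta-z|}=\infty\right\}.$$
We have
$$\int_U\frac1{|\zeta-z|\,|\zeta-z'|}\le C+C\log^+\frac1{|z-z'|}.$$
So, for a probability measure $\mu$ of finite energy, the function $\zeta\mapsto\int|\zeta-z|^{-1}d\mu(z)$ belongs to $L^2(U)$. Its product with $g$ is integrable, hence $\mu(P)=0$. Thus $P$ is polar, and $F$ has a zero $z\in Y\setminus P$. In polar coordinates, $z\notin P$ implies that $g$ is integrable on almost every ray issued from $z$. So $F$ vanishes on almost every free ray, and we apply Lemma~\ref{L:rays}.
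\end{proof}

\subsection{Global uniqueness}
\begin{theorem}\label{T:unique}
Assume {\rm(B)}. Let $\Omega$ be connected and $F\in\Mt(\Omega)$. The set of zeros of $F$ in $\Omega\cap\Rt^*$ is either polar or equal to $\Omega\cap\Rt^*$.
\end{theorem}
\begin{proof}
Let $\Rt_N^*$ be the set of points of $\Rt^*$ which lie in no disc $\Delta_n(1/4)$ with $n>N$. Every point of $\Omega\cap\Rt_N^*$ belongs to a chart of index at least $N$ on which $F$ is a local sum, and for this chart $U\cap\Rt_N^*\subset Y$. Hence countably many such sets $Y$ cover $\Omega\cap\Rt^*$. Assume that the zero set is not polar. Then it is not polar in one of the sets $Y$, and by Proposition~\ref{P:local} it has positive area.

Call a line {\em good} if it contains no centre and meets only finitely many discs $\Delta_n(1/4)$. In each direction almost every line is good, by the Borel--Cantelli lemma. A good line lies in some $\Rt_N^*$. So an open interval $I\subset\Omega$ of this line is covered by charts with $I\cap U\subset Y$. On each $I\cap U$, by Proposition~\ref{P:local}, either $F$ is zero or its zeros have zero length. As $I$ is connected, the same alternative holds on $I$.

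Now let $D\subset\Omega$ be a disc in which the zeros have positive area. For almost every $z\in D$, almost every line through $z$ is good, by Fubini's theorem. The lines through $z$ which meet the zero set in $D$ along a set of positive length have positive measure. Therefore $F(z)=0$ for almost every $z\in D$. Since $\Omega$ is connected, $F=0$ almost everywhere in $\Omega$.

Finally, take a chart with $Y\ne\emptyset$ on which $F$ is a local sum. By Lemma~\ref{L:rays}, the set $X$ covers more than half of $U$. So $F=0$ on $Y$ by Proposition~\ref{P:local}(a).
\end{proof}

\subsection{Polar decomposition}
The next statement does not require (B). It extends to poles of any order the uniqueness theorem of Borel for simple poles \cite{Borel1898}.

\begin{lemma}\label{L:polar}
Assume that a series of polar parts $\sum f_n$ is equal to a holomorphic function almost everywhere near a centre $a_m$. Then $f_m=0$.
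\end{lemma}
\begin{proof}
For almost every small $\rho$, the circle $\Gamma$ of radius $\rho$ around $a_m$ contains no centre and meets only finitely many discs $\Delta_n(1/2)$. The series then converges uniformly on $\Gamma$. For almost every $\rho$, its sum on $\Gamma$ is the given holomorphic function. Hence, for $k\ge0$,
$$\sum_{|a_n-a_m|<\rho}\ \int_\Gamma f_n(z)(z-a_m)^k\,dz=0 .$$
The $n$-th integral can be computed on the circle $|z-a_n|=2r_n$, so it is $O(r_n)$, uniformly in $\rho\le1$. As $\rho\to0$, every index $n\ne m$ eventually leaves the sum, and the total contribution of these indices tends to zero. So all the Laurent coefficients of $f_m$ vanish.
\end{proof}

Together with Theorem~\ref{T:unique}, this gives a global form of what is called the Borel property in \cite{GvS}.

\begin{corollary}\label{C:borel}
Assume {\rm(B)}. Let $\varphi$ be holomorphic in a connected open set $\Omega$. If a series of polar parts $\sum f_n$ is equal to $\varphi$ on a non-polar Borel subset of $\Omega\cap\Rt^*$, or on a subset of $\Omega$ of positive length, then $f_n=0$ whenever $a_n\in\Omega$.
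\end{corollary}

\section{Quasi-analyticity}

\subsection{The criterion}
For $z_0\in\Rt^*$ we put
$$\lambda_n=1+\log^+\frac1{|z_0-a_n|},\qquad\Sigma_{z_0}(t)=1+\sum_{t_n\le t}\frac{\lambda_n^2}{\ell_n}.$$
We call $z_0$ a {\em regular point} if
$$\lambda_n=O(t_n)\qquad\text{and}\qquad\int_1^\infty\frac{t\,dt}{\Sigma_{z_0}(t)}=\infty .$$
This depends only on the perforation and on the amplitudes. It implies (B), since $\Sigma\le\Sigma_{z_0}$.

\begin{theorem}\label{T:taylor}
Let $z_0$ be a regular point, and $F$ a local sum on a chart with $z_0\in Y$. Then $F$ has an asymptotic expansion $\sum c_k(z-z_0)^k$ as $z\to z_0$ in $X$. If this expansion is zero, then $F=0$ on $Y$ and on a set of positive area.

Consequently, if $\Omega$ is connected and contains $z_0$, a function of $\Mt(\Omega)$ is determined on $\Omega\cap\Rt^*$ by its expansion at $z_0$.
\end{theorem}

We call this expansion the Taylor expansion of $F$. It does not depend on the chart, because two charts have a common free ray issued from $z_0$.

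\subsection{The Taylor lemma}
We take $z_0=0$, use the notation and the normalisation of Section~\ref{S:energy}, and put $\xi(z)=1+\log^+(1/|z|)$. As $0\in Y$ and $r_n^{1/4}<1/4$, we have
\begin{equation}\label{E:far}
r_n^{1/2}<|a_n|/4 .
\end{equation}

\begin{lemma}\label{L:taylor}
If $\lambda_n=O(t_n)$, then $F$ has an asymptotic expansion at $0$. If it is zero, there is a constant $b$ such that $\xi\le bw$ on $X$.
\end{lemma}
\begin{proof}
Choose $\beta$ with $|a_n|\ge2e^{-\beta t_n}$ for all $n$, and put $\rho_t=e^{-\beta t}$. Let $t$ be a large integer. By \eqref{E:far}, the disc $|z|\le\rho_t$ meets no disc $\Delta_n(1/2)$ with $t_n\le t$. So $F_t$ is holomorphic and bounded by $1$ there. Let $c_k(t)$ be its Taylor coefficients.

By \eqref{E:tail}, we have $|F_{t+1}-F_t|\le\e_t$ for $|z|\le\rho_{t+1}$. Hence
$$|c_k(t+1)-c_k(t)|\le\exp\left(-e^t/4+\beta k(t+1)\right).$$
So $c_k(t)$ has a limit $c_k$, and $|c_k-c_k(t)|\le2\exp(-e^t/8)$ for $k\le e^{t/2}$ and $t$ large. For $m\le e^{t/2}$ and $z\in X$ with $|z|\le\rho_t/2$, it follows that
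\begin{equation}\label{E:taylor}
\Bigl|F(z)-\sum_{k<m}c_kz^k\Bigr|\le5\exp(-e^t/8)+2\left(\frac{|z|}{\rho_t}\right)^m .
\end{equation}

Fix $m$, and take the largest $t$ with $|z|\le\rho_t^2$. The right-hand side is then $O(|z|^{m/2})$. As $m$ is arbitrary, $\sum c_kz^k$ is an asymptotic expansion of $F$.

If all the $c_k$ vanish, take the largest $t$ with $|z|\le\rho_t/2$, and $m=\lfloor e^{t/2}\rfloor$. For small $z\ne0$, \eqref{E:taylor} gives $|F(z)|\le\exp(-e^{t/3})$, that is $w(z)\ge t/3$. On the other hand $\xi(z)\le\beta(t+1)+2$. This proves $\xi\le bw$ near the origin. Away from the origin, $\xi$ is bounded and $w>1$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:taylor}}
Assume that the expansion is zero, so that $F(0)=0$ and $\xi\le bw$. Let $\eta_0$ be a fixed smooth function with compact support in $U'$, with $0\le\eta_0\le1$ and $\eta_0=1$ on $U$. We apply Lemma~\ref{L:energy} with $t=2T$ and
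$$\eta=\eta_0\min(\xi,2bT).$$
We have $\int|\nabla\eta|^2\le CT$. By \eqref{E:far}, we have $\eta\le2\lambda_n$ on $\Delta_n(1/2)$. Moreover $\eta=\xi$ on $X\cap\{w<2T\}$. Therefore
$$\int_{X\cap\{w<2T\}}\xi^2|\nabla W_{2T}|^2\le CE(T),\qquad E(T)=T+\Sigma_{z_0}(2T).$$
The series $\sum T^2/E(T)$ diverges, because its terms are at least $\frac12\min\left(T,T^2/\Sigma_{z_0}(2T)\right)$.

By Lemma~\ref{L:crossing}, $F$ is controlled by a function $g$ with $\int\xi^2g^2<\infty$. Then
$$\int_U\frac{g}{|z|}\le\left(\int_U\xi^2g^2\right)^{1/2}\left(\int_U\frac1{\xi^2|z|^2}\right)^{1/2}<\infty .$$
So $g$ is integrable on almost every ray issued from $0$. As $F(0)=0$, the function $F$ vanishes on almost every free ray. Lemma~\ref{L:rays} and Proposition~\ref{P:local}(a) give the first assertion. The second follows from Theorem~\ref{T:unique}.\qed

\subsection{Almost every point is regular}
\begin{proposition}\label{P:regular}
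Assume {\rm(B)}, and that $A_nr_n=O(e^{-n^\delta})$ for some $\delta>0$. The points of $\Rt^*$ which are not regular form a set of Hausdorff dimension zero.
\end{proposition}
\begin{proof}
If $\lambda_n$ is not $O(t_n)$, then for every $\beta>0$ the point $z_0$ belongs to infinitely many discs $D(a_n,e^{-\beta t_n})$. Their radii are $O(n^{-\beta\delta})$. So these points form a set of dimension at most $1/(\beta\delta)$ for every $\beta$.

For the second condition, take $\gamma_T$ as in \eqref{E:dini} with $E(T)=\Sigma(2T)$, and put
$$G(z)=\sum_T\gamma_T^2\,\Sigma_z(2T).$$
Let $\mu$ be a measure as in Frostman's lemma. The integrals $\int(1+\log^+(1/|z-a|))^2d\mu(z)$ are bounded uniformly in $a$. Hence
$$\int G\,d\mu\le C\sum_T\gamma_T^2\,\Sigma(2T)<\infty .$$
So the Borel set $\{G=\infty\}$ has dimension zero. If $G(z)$ is finite, the divergence of $\sum\gamma_TT$ and the Cauchy--Schwarz inequality give $\sum T^2/\Sigma_z(2T)=\infty$.
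\end{proof}

\section{Beyond the threshold}\label{S:example}

\subsection{A function with compact support}
\begin{theorem}\label{T:example}
Assume that {\rm(B)} fails. There are distinct centres and a series of rational polar parts $F=\sum f_n$ with the following properties.
\begin{enumerate}
\item[(a)] For every $k$, $\sup_{|z-a_n|\ge2r_n^2}|f_n(z)|=O\left((A_nr_n)^k\right)$.
\item[(b)] $F$ is monogenic for $\Omega=\C$.
\item[(c)] $F$ is meromorphic and without zeros for $|z|<1$, and $F=0$ for $|z|>1$.
\end{enumerate}
\end{theorem}

The poles will lie on circles which accumulate at the unit circle. The poles on each circle make the function so small at the next one that this circle can carry poles of larger total order.

\subsection{Sharing out the discs}
Put $S(j)=\Sigma(j/2)$, so that $\sum j/S(j)<\infty$, and
$$\kappa_j=\frac1{20}\Bigl(\sum_{i\ge j/2}\frac1{S(i)}\Bigr)^{-1}.$$
This sequence is non-decreasing. Exchanging the summations gives $\sum1/\kappa_j<\infty$. Keeping only the terms with $i\le j$ gives $j\kappa_j\le S(j)/10$. We choose $j_0\ge4$ such that $\kappa_{j_0}\ge1$ and $S(j_0)\ge10$.

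We say that the index $n$ has {\em class} $L\in\{2,4,8,\dots\}$ if $L/2<\ell_n\le L$. Since $\sum r_n^{1/4}<\infty$, there are at most $Ce^{L/4}$ indices of class $L$.

\begin{lemma}\label{L:share}
There are classes $L_j$ and disjoint sets of indices $I_j$, $j\ge j_0$, such that $I_j$ consists of $N_j=\lceil\kappa_jL_j\rceil$ indices of class $L_j$, all with $t_n\le j/2$.
\end{lemma}
\begin{proof}
We argue by induction, giving the index $n$ the weight $1/\ell_n$. The set $I_i$ has weight at most $2N_i/L_i\le3\kappa_i$. So the sets chosen before step $j$ have total weight at most $3j\kappa_j\le\frac3{10}S(j)$. The unused indices with $t_n\le j/2$ thus have weight at least
$$\tfrac7{10}S(j)-1\ge\tfrac12S(j)\ge5j\kappa_j .$$
They satisfy $\ell_n\le e^{j/2}$, so their classes satisfy $L<2e^{j/2}\le2^j$. There are at most $j$ such classes. In one of them, say $L_j$, the unused indices have weight at least $5\kappa_j$. Their number is at least $\frac52\kappa_jL_j\ge N_j$.
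\end{proof}

Each class is finite, so $L_j\to\infty$. We also have $\kappa_j\le N_j\le Ce^{L_j/4}$.

\subsection{The product}
Define
$$R_j=\exp\Bigl(-200\sum_{i\ge j}\frac1{\kappa_i}\Bigr),\qquad m_j=\lceil e^j/L_j\rceil .$$
The radii $R_j$ increase to $1$. We have $e^j\le m_jL_j\le2e^j$, and in particular $m_j\le e^j$. Consider the product
$$\Phi(z)=\prod_{j\ge j_0}\left(1-(z/R_j)^{N_j}\right)^{-m_j}.$$
We take the $N_j$ poles of the $j$-th factor as the centres $a_n$, $n\in I_j$. For the indices which belong to no $I_j$, we choose any further distinct centres and put $f_n=0$. Let $\mathcal A_j$ be the annulus $\sqrt{R_{j-1}R_j}\le|z|\le\sqrt{R_jR_{j+1}}$.

\begin{lemma}\label{L:product}
The product defines a meromorphic function without zeros in the unit disc. If $j$ is large and $z\in\mathcal A_j$ is at distance at least $e^{-2L_j}$ from the points $a_n$, $n\in I_j$, then $|\Phi(z)|\le\exp(-e^j)$.
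\end{lemma}
\begin{proof}
Let $i>j$ and $|z|\le\sqrt{R_jR_{j+1}}$. As the sequence $\kappa$ is non-decreasing, $\log(R_i/|z|)\ge100(i-j)/\kappa_i$. Hence $|z/R_i|^{N_i}\le e^{-200(i-j)}$. The logarithms of these factors therefore form a normally convergent series, whose sum is bounded by
$$\sum_{i>j}2e^ie^{-200(i-j)}\le e^j .$$
This proves the first assertion.

Let $i<j$ and $z\in\mathcal A_j$. Then $\log(|z|/R_i)\ge100/\kappa_i$, so $|z/R_i|^{N_i}\ge e^{100L_i}$. The $i$-th factor has modulus at most $e^{-99L_im_i}\le\exp(-99e^i)$. All these bounds are less than $1$, and for $i=j-1$ the bound is less than $\exp(-36e^j)$.

For the $j$-th factor, let $d$ be the distance from $\zeta$ to the set of $N$-th roots of unity. There is an absolute constant $c>0$ such that $|1-\zeta^N|\ge c\min(1,d)$. To see this, write $\zeta=e^u$ with $|\operatorname{Im}u|\le\pi/N$, after a rotation, and use $|1-e^v|\ge c'\min(1,|v|)$ for $|\operatorname{Im}v|\le\pi$. So, for large $j$, the $j$-th factor has modulus at most $e^{3L_jm_j}\le\exp(6e^j)$.

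The product of the three bounds is at most $\exp(-29e^j)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:example}}
For $n\in I_j$, let $f_n$ be the polar part of $\Phi$ at $a_n$. The distances from $a_n$ to the other poles on its circle, and to $\partial\mathcal A_j$, are at least $ce^{-L_j/4}$. So, for large $j$, Lemma~\ref{L:product} applies on $\partial\mathcal A_j$ and on the circle $|z-a_n|=e^{-2L_j}$. The radius of this circle is at most $r_n^2$. Writing $f_n$ as a Cauchy integral over it, and using $t_n\le j/2$, we get
$$|f_n(z)|\le\exp(-e^j)\le(A_nr_n)^{e^{j/2}}\quad\text{for }|z-a_n|\ge2r_n^2 .$$
This proves (a). In particular the sequence $(f_n)$ is admissible.

Fix $p$, and put $\delta_n=2^{-p-1}r_n$. By (a), the supremum $M_n$ of $|f_n|$ on the $\delta_n$-neighbourhood of $C_p$ satisfies $\sum M_n\delta_n^{-2}<\infty$. For $x,y\in C_p$, the Cauchy estimates give $|f_n'(x)|\le M_n/\delta_n$ and
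$$|f_n(y)-f_n(x)-f_n'(x)(y-x)|\le10M_n\delta_n^{-2}|y-x|^2 .$$
For $|y-x|\le\delta_n/2$ this follows from Taylor's formula, and otherwise one bounds each term separately. Summing over $n$, we obtain (b).

Let $\Gamma_j$ be the outer boundary of $\mathcal A_j$, and let $z$ be a point with $|z|\ne1$ which is not a pole. For large $j$, the residue theorem gives
$$\frac1{2\pi i}\int_{\Gamma_j}\frac{\Phi(\zeta)\,d\zeta}{\zeta-z}+\sum_{i\le j}\sum_{n\in I_i}f_n(z)=
\begin{cases}\Phi(z)&\text{if }|z|<1,\\0&\text{if }|z|>1.\end{cases}$$
The integral tends to zero by Lemma~\ref{L:product}. This proves (c).\qed

\subsection{Proof of Theorem~\ref{T:main}}
Take $A_n=1$, so that (i) is condition (B), and assume that it holds. The complement of $\Rt^*$ has zero length, and a set of positive length is contained in no polar set. So (ii) follows from Proposition~\ref{P:examples} and Theorem~\ref{T:unique}, and (iii) from Corollary~\ref{C:borel}. If $r_n=O(e^{-n^\delta})$, the complement of $\Rt^*$ has dimension zero. Then (iv) follows from Theorem~\ref{T:taylor} and Proposition~\ref{P:regular}.

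If (i) fails, a suitable constant multiple of the function of Theorem~\ref{T:example} contradicts (ii), (iii) and (iv).\qed

\medskip
In the same way, for arbitrary amplitudes, (B) is necessary and sufficient for the analogue of (iii) with $|f_n|\le A_n$.

\appendix
\section{Rational terms}
When the orders of the poles are prescribed, the area formula can replace the energy lemma.

\begin{proposition}
Let $F=\sum f_n$ be a series of polar parts in which $f_n$ is rational of degree at most $m_n$. Put
$$\nu(M)=1+\sum_{A_nr_n\ge e^{-M}}m_n .$$
If $\int_1^\infty dM/\nu(M)=\infty$, then either all the $f_n$ are zero, or the zeros of $F$ in $\Rt^*$ form a polar set.
\end{proposition}
For $m_n=A_n=1$ and decreasing radii, the hypothesis is Sibilev's condition $\sum n^{-2}\log(1/r_n)=\infty$.

\begin{proof}
Take a chart with $h=\sum_{n\le N}f_n$, and normalise as in Section~\ref{S:energy}. For $M=2,4,8,\dots$, the function $Q_M=F_{\log(16M)}$ is rational of degree at most $C\nu(16M)$, and $|F-Q_M|\le e^{-4M}$ on $X$. So the ratio $|Q_M/F|$ lies between $1/2$ and $2$ at the points of $X$ where $e^{-2M}\le|F|\le e^{-M}$. Let $X_M'$ be the subset of $X$ where both inequalities are strict. The area formula gives
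$$\int_{X_M'}|Q_M'/Q_M|^2\le2\pi(M+\log4)\deg Q_M\le CE(M),$$
where $E(M)=M\nu(16M)$. By hypothesis $\sum M^2/E(M)=\infty$. Take $\gamma_M$ as in \eqref{E:dini}, and put $g=\gamma_M|Q_M'/Q_M|$ on $X_M'$ and $g=0$ elsewhere. Then $g\in L^2(U)$.

Along an interval on which $|F|$ goes from $e^{-M}$ to $e^{-2M}$, the function $\log|Q_M|$ varies by at least $M-\log4$. So $g$ controls $F$, as in Lemma~\ref{L:crossing}. This is the only consequence of (B) used in the proof of Theorem~\ref{T:unique}, and we conclude with Lemma~\ref{L:polar}.
\end{proof}

\end{document}
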